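\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\textnormal{\textsc{Sl}}}
\newcommand{\SLf}[1]{\textnormal{\textsc{Sl}[#1]}}
\newcommand{\CHP}{\textnormal{CHP-\textsc{Sl}}}
\newcommand{\LTL}{\textnormal{\textsc{Ltl}}}
\newcommand{\Exp}{\textnormal{\textsc{ExpTime}}}
\newcommand{\ExpS}{\textnormal{\textsc{ExpSpace}}}
\newcommand{\Tower}{\textnormal{\textsc{Tower}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\hits}{\mathrel{\triangleright}}

\title{Model Checking Strategy Logic:\\ A Dichotomy for Goals and Tight Bounds for Alternation}
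\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Strategy Logic} (\SL) specifies multi-agent systems by quantifying over strategies and binding them to agents. Mogavero, Murano, Perelli, and Vardi showed that its model-checking problem is 2\Exp-complete when each quantification prefix governs a single goal. For nested goals and $k$ alternations, they placed it between $k$-\ExpS\ and $(k+1)$-\Exp.

We determine how far the first result extends and close the gap in the second, under the classic semantics. Model checking remains 2\Exp-complete for conjunctions and disjunctions of \emph{two} goals, whatever the prefix. Every Boolean connective that is not a special case of these, such as the conjunction of three goals or the exclusive or of two, makes it \Tower-complete. With arbitrarily many goals and $k\ge1$ alternations, it is $(k+1)$-\Exp-complete. This holds for nested, Boolean, and conjunctive goals, and for the original two-player logic of Chatterjee, Henzinger, and Piterman.
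\end{abstract}

\section{Introduction}

In the verification of open systems, \emph{model checking} asks whether a finite game satisfies a specification of what its agents can enforce. The logic \textsc{Atl}$^*$~\cite{AHK02} expresses such specifications with implicit strategies, at a doubly exponential cost. Chatterjee, Henzinger, and Piterman~\cite{CHP10} made strategies explicit for two-player turn-based games, in a logic denoted here by \CHP. Mogavero, Murano, Perelli, and Vardi~\cite{MMPV14} studied the general concurrent logic \SL.

Their analysis is organized around \emph{goals}, that is, temporal properties of the play obtained by binding a strategy variable to each agent. In the one-goal fragment \SLf{1G}, model checking is 2\Exp-complete. In the nested-goal fragment \SLf{NG} with $k$ alternations, it is $k$-\ExpS-hard and in $(k+1)$-\Exp. They left open the Boolean-goal fragment \SLf{BG} and, in particular, \CHP. Bouyer, Gardy, and Markey~\cite{BGM15} later proved \SLf{BG} non-elementary.

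Two questions remain. Which combinations of goals admit an elementary procedure? And what exactly does each alternation cost?

We answer the first with a dichotomy (Theorem~\ref{thm:dich}). Call a Boolean connective \emph{tame} if it is a constant, a literal, or a conjunction or disjunction of two literals. With tame connectives, model checking is in 2\Exp, independently of the alternation. With any other connective, it is \Tower-complete. Thus the \emph{two-goal} fragment \SLf{2G} is the largest elementary fragment that can be obtained by restricting the connectives.

The procedure for \SLf{1G} rests on the fact that an existential strategy can be chosen history by history. This fails for two goals, where a choice may have to depend on what another strategy does on a different branch~\cite[Example~1]{GBM18}. Our procedure rests on a normal form instead. Under a prefix of length $n$, every subgame with two goals is equivalent to one of only $n+4$ trivial games. With three goals, we show that a few more quantifiers can simulate a fourth goal, then a fifth, and so on.

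For the second question, we show that the upper bound of~\cite{MMPV14} is optimal for every $k\ge1$ (Theorem~\ref{thm:exact}). The matching lower bound holds for \CHP\ and for the conjunctive-goal fragment \SLf{CG}. For $k\ge2$, it holds on a fixed structure.

\medskip\noindent\emph{Related works.}
The closest lower bound is that of~\cite{BGM15}, which puts no bound on the number of goals. The idea of representing a position by a strategy that leaves a path there comes from that line of work. Tight level-by-level bounds are known for \textsc{Atl} with strategy contexts~\cite{LM15} and for a branching-time variant of \SL~\cite{BMMRV21}. The latter paper notes that its lower bounds do not transfer to the usual linear-time logic, whose exact complexity it records as unknown. Gardy, Bouyer, and Markey~\cite{GBM18} obtain a 2\Exp\ bound for a large fragment, but under their \emph{timeline} semantics, which differs from the classic one. Among our tools, the nested counters are those of~\cite{Sto74,SVW87}, and replacing subgames by equivalent ones follows the composition method~\cite{She75}. Our set games are a variant of the dependence-vs-valuation games of~\cite{MMPV14}.

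\medskip\noindent\emph{Note on~\cite{MMS13}.}
That paper states a 2\Exp\ bound for conjunctive and disjunctive goals, based on a coincidence between two semantics. The coincidence was refuted in~\cite{GBM18}. Our results show that, for the classic semantics, the bound itself is false. It fails with three goals, and it fails with two alternations.

\medskip\noindent\emph{Outline.}
Section~\ref{sec:sl} defines the fragments. Section~\ref{sec:hard} proves both lower bounds. Section~\ref{sec:qnt} analyzes quantification over two goals. Section~\ref{sec:mc} derives the procedure and the two classifications.

\section{Strategy Logic}\label{sec:sl}

We recall the part of the framework of~\cite{MMPV14} that we need and then define the fragments. We write $[m]=\{1,\dots,m\}$ and identify truth values with $0$ and $1$.

\subsection{Underlying framework}

A \emph{concurrent game structure} (CGS) is a tuple $\G=\langle \mathrm{AP},\Ag,\Ac,\St,\lambda,\tau,s_0\rangle$. It has finite sets of propositions, agents, actions, and states, a labeling $\lambda:\St\to2^{\mathrm{AP}}$, a transition function $\tau:\St\times\Ac^{\Ag}\to\St$ given as a table, and an initial state. It is \emph{turn-based} if, at each state, the successor depends on the action of one agent only. Its \emph{degree} is the largest number of successors of a state.

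A \emph{track} is a finite non-empty path. A \emph{strategy from $s$} maps the tracks that start at $s$ to actions. One such strategy for each agent determines an infinite path from $s$, the \emph{play}. When we let an agent choose from some finite set, we take $\Ac$ large enough and read the action through a fixed surjection onto that set.

\subsection{Syntax and semantics}

A \emph{binding prefix} $\flat$ is a list of pairs $(a,x)$ that gives each agent $a$ a variable $x$. A \emph{goal} is an expression $\flat\psi$, where $\psi$ is a formula. The formulas of \SLf{BG} are built with the operators of \LTL\ from propositions and \emph{principal sentences} $\wp\xi$. Here the \emph{matrix} $\xi$ is a Boolean combination of goals, and $\wp=Q_1x_1\cdots Q_nx_n$ quantifies its variables. We write $\exists x$ and $\forall x$ for the strategy quantifiers.

We use the classic semantics throughout. At a state $s$, the quantifiers of $\wp$ range over all strategies from $s$, as in first-order logic. A goal $\flat\psi$ holds if $\psi$ holds on the play from $s$ selected by $\flat$. In particular, $\neg\flat\psi\equiv\flat\neg\psi$. A \emph{sentence} is a Boolean combination of propositions and principal sentences. The model-checking problem asks, given $\G$ and a sentence, whether the sentence holds at $s_0$.

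In \SLf{CG} and \SLf{DG}, matrices are conjunctions and disjunctions of goals, respectively. The logic \CHP\ is \SLf{BG} over two-agent turn-based structures, with no variable bound to both agents. The logic \SLf{NG} extends \SLf{BG} by allowing goals to be nested under one prefix. A sentence has \emph{$k$ alternations} if each of its prefixes switches between $\exists$ and $\forall$ at most $k$ times.

\begin{definition}[Connective Fragments]
For a set $\Gamma$ of Boolean functions, \SLf{$\Gamma$} is the fragment of \SLf{BG} in which every matrix is $f(\gamma_1,\dots,\gamma_g)$, for some $f\in\Gamma$ and goals $\gamma_1,\dots,\gamma_g$. The fragment \SLf{2G} is obtained when $\Gamma$ consists of binary conjunction and binary disjunction.
\end{definition}

The fragment \SLf{2G} contains \SLf{1G}, since a goal can be repeated. It also expresses the existence of a dominant strategy:
\[
\exists x\,\forall x'\,\forall y\ \bigl((\alpha,x')(\beta,y)\neg\psi\ \vee\ (\alpha,x)(\beta,y)\psi\bigr).
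\]
A function that is not tame either depends on at least three arguments, or is the exclusive or of two arguments or its negation.

The class \Tower\ consists of the problems solvable in time bounded by a tower of exponentials of elementary height~\cite{Sch16}. Hardness for it is under elementary reductions. All other hardness statements are under polynomial-time reductions.

\begin{theorem}[Known Bounds]\label{thm:known}
\leavevmode
\begin{enumerate}
\item Model checking $\exists x\forall y(\alpha,x)(\beta,y)\psi$, with $\psi$ in \LTL, is 2\Exp-hard on two-agent turn-based structures~\cite{AHK02}.
\item Model checking \SLf{NG} is in \Tower. With $k\ge1$ alternations it is in $(k+1)$-\Exp~\cite{MMPV14}.
\end{enumerate}
\end{theorem}

\section{Model-Checking Hardness}\label{sec:hard}

Subsection~\ref{sub:probe} introduces an auxiliary formalism in which the number of goals can be reduced at the price of more quantifiers. Subsection~\ref{sub:tower} applies it to the connectives that are not tame. Subsection~\ref{sub:alt}, which is independent of the other two, treats bounded alternation.

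\subsection{Probe sentences}\label{sub:probe}

\begin{definition}[Probe Sentences]
A \emph{selector} is a variable that ranges over a finite non-empty set. A \emph{stream} is a variable that ranges over the $\omega$-words on a finite non-empty alphabet. Given selectors and streams $z_1,\dots,z_n$, let $c$ be the tuple of the selectors and let $w=w_0w_1\cdots$ be the word of tuples formed by the streams.

A \emph{probe} is a map $t$ from the alphabet of $w$ to $\{0,1,*\}$. Its value $t[w]$ is the first element of $t(w_0),t(w_1),\dots$ other than $*$, or $1$ if there is none. An \emph{$m$-probe sentence} has the form
\[
Q_1z_1\cdots Q_nz_n\ M(c;t_1[w],\dots,t_m[w]),
\]
where the Boolean-valued function $M$ and the probes are given as tables. It is \emph{monotone} if every $M(c;\cdot)$ is monotone. It is \emph{synchronous} if, on each letter, either all probes return $*$ or none does.
\end{definition}

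\begin{lemma}[First-Order Reduction]\label{lem:fo}
Given a first-order sentence $\theta$ about words over $\{a,b\}$, one can build in exponential time a monotone probe sentence that is true iff $\theta$ holds on all finite non-empty words. It has $O(|\theta|)$ probes and $O(|\theta|)$ variables, all streams over at most four letters.
\end{lemma}

\begin{proof}
Write $\theta=Q_1x_1\cdots Q_rx_r\,\theta_0$, where $\theta_0$ is a positive combination of atoms $x_i<x_j$ and $P_a(x_i)$ and of their negations. Take a stream $u$ over $\{a,b\}\times\{0,1\}$, whose second component is an \emph{end flag}, and streams $z_1,\dots,z_r$ over $\{0,1\}$. Say that $i$ is \emph{marked} at a position if $z_i$ or the flag is $1$ there.

Suppose that the flag occurs. Then $u$ denotes the word up to and including the first flagged position, and $z_i$ denotes the first position where $i$ is marked. Every finite non-empty word, and every position in it, can be denoted in this way.

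The probe of $x_i<x_j$ returns $0$ if $j$ is marked, $1$ if $i$ is marked and $j$ is not, and $*$ otherwise. The probe of $P_a(x_i)$ tells whether the letter is $a$ if $i$ is marked, and returns $*$ otherwise. For a negated atom, exchange $0$ and $1$. When the flag occurs, each of these probes computes the truth value of its literal.

Let $\theta_0'$ be $\theta_0$ with each literal replaced by its probe. Let $t_\infty$ return $0$ on flagged letters and $*$ on the others, so that $t_\infty[w]=1$ iff the flag never occurs. The required sentence is $\forall u\,Q_1z_1\cdots Q_rz_r\,(t_\infty[w]\vee\theta_0')$.
\end{proof}

The next lemma is the main step. Write $\mathbf 1$ for the all-ones vector and $\mathbf 1_J$ for the characteristic vector of $J$. For monotone $M(c;\cdot)$ and $b\in\{0,1\}^m$, we have
\begin{equation}\label{eq:sel}
M(c;b)\iff\exists J\subseteq[m]\ \forall j\in[m]\ \bigl(M(c;\mathbf 1_J)\wedge(j\notin J\vee b_j)\bigr).
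\end{equation}

\begin{lemma}[Probe Compression]\label{lem:compress}
Let $2\le g<m$. Let $F_1,\dots,F_m\subseteq\{0,1\}^g$ be pairwise incomparable under inclusion, each containing $\mathbf 1$. Then every monotone $m$-probe sentence can be turned into an equivalent synchronous $g$-probe sentence by adding four variables, with ranges or alphabets of size at most $2^m$. The result is monotone if all $F_j$ are upward closed.
\end{lemma}

\begin{proof}
Add a stream $e$ over $[m]$ and a stream $o$ over $\{0,1\}^g\cup\{*\}$. We define the $g$ new probes together, as a vector $t'$. On a letter $(a,i,v)$, where $a$ is a letter of the old alphabet, $t'$ returns
\begin{itemize}
\item $v$, if $v\ne*$ and either $v\in F_i$ or $t_i(a)=0$;
\item otherwise $\mathbf 1$, if $t_i(a)=1$;
\item otherwise $(*,\dots,*)$.
\end{itemize}
We claim that, for every word $w$ over the old alphabet and every $j\in[m]$,
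\[
t_j[w]=1\iff\exists e\,\forall o\ \ t'[w,e,o]\in F_j.
\]

\emph{[Only if].} Let $e$ be constantly $j$. The probe $t_j$ does not return $0$ before it returns $1$, and $t'$ returns a Boolean vector at the latest when $t_j$ returns $1$. So the first Boolean vector returned by $t'$ is either some $v\in F_j$ or $\mathbf 1$. If there is none, the value is again $\mathbf 1\in F_j$.

\emph{[If].} Suppose that $t_j[w]=0$, and let $p$ be the first position with $t_j(w_p)\ne*$. Given $e$, let $q$ be the least position such that $e_q\ne j$ or $q=p$. Let $o$ be $*$ before $q$, so that $t'$ returns only $*$ there. If $e_q\ne j$, choose $o_q\in F_{e_q}\setminus F_j$. Otherwise $t_{e_q}(w_q)=0$, and we choose any vector $o_q\notin F_j$. Incomparability provides these vectors. In both cases, $t'[w,e,o]=o_q\notin F_j$.

By the claim and~\eqref{eq:sel}, it suffices to append $\exists J\,\forall j\,\exists e\,\forall o$ to the prefix and to use the matrix $M(c;\mathbf 1_J)\wedge(j\notin J\vee t'[w,e,o]\in F_j)$.
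\end{proof}

We use two families of sets.
\begin{itemize}
\item For $g\ge3$, take the $g$ sets $\{v:v_j=1\}$ and the set of vectors with at least two ones. They are upward closed and pairwise incomparable. They reduce $g+1$ probes to $g$ and preserve monotonicity.
\item The sets $\{11,00\}$, $\{11,01\}$, and $\{11,10\}$ reduce three probes to two.
\end{itemize}

\subsection{Non-elementary lower bound}\label{sub:tower}

\begin{theorem}[Connective Hardness]\label{thm:tower}
If $f$ is not tame, model checking \SLf{$\{f\}$} is \Tower-hard. The number of states and the \LTL\ parts of the goals can be fixed, and no variable needs to be bound to two agents.
\end{theorem}

\begin{proof}
Arguments on which $f$ does not depend can be filled with a copy of another goal. So assume that $f$ depends on all its $g$ arguments. Since goals can be negated, we may also assume that for each $q\in[g]$ there is a vector $u^q$ with
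\[
f(u^q[q\mapsto0])=0\quad\text{and}\quad f(u^q[q\mapsto1])=1,
\]
where the brackets overwrite coordinate $q$.

Validity of first-order logic on finite words is \Tower-hard~\cite{Sto74,Sch16}. Apply Lemma~\ref{lem:fo}, and add unused probes so that there are more than $\max(g,3)$. Repeated use of Lemma~\ref{lem:compress} gives an equivalent synchronous $g$-probe sentence, which is monotone if $g\ge3$.

We append two more selectors to make every $M(c;\cdot)$ a constant or a literal. For $g\ge3$, we use~\eqref{eq:sel}, and all literals are positive. For $g=2$, we use
\[
M(c;b)\iff\exists b'\in\{0,1\}^2\ \forall j\in[2]\ \bigl(M(c;b')\wedge b_j=b'_j\bigr).
\]
Call the result $\Phi=Q_1z_1\cdots Q_nz_n\,M(c;t_1[w],\dots,t_g[w])$.

Each $M(c;\cdot)$ is now obtained from $f$ by fixing some arguments. Indeed, the vectors $u^q$ give the constants and the positive literals. When $g=2$, the function $f$ is a parity, which also gives the negative literals. So there is $r(c)\in\{0,1,*\}^g$ such that $M(c;b)$ is the value of $f$ on $r(c)$ with each $*$ replaced by the corresponding entry of $b$.

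We now define the CGS. Its states are $s_0$, $s_1$, and a sink for each $v\in\{0,1\}^g$. The proposition $p_j$ holds exactly at the sinks with $v_j=0$. There is an agent $\alpha_i$ for each $z_i$, an agent $\iota$ choosing in $[g]$, and an agent $\kappa$ choosing in $\{0,\dots,g\}$.
\begin{itemize}
\item At $s_0$, let $\iota$ choose $i$, let $\kappa$ choose $q$, and let the selector agents choose $c$. If $q\ge1$, the successor is the sink $u^q[q\mapsto1]$ when $i=q$, and the sink $u^q[q\mapsto0]$ otherwise. If $q=0$, the successor is $s_1$, the all-zeros sink, or the sink $\mathbf 1$, according as $r(c)_i$ is $*$, $0$, or $1$.
\item At $s_1$, the stream agents choose a letter $a$. The successor is $s_1$ if the probes return $*$ on $a$, and the sink $(t_1(a),\dots,t_g(a))$ otherwise.
\end{itemize}
With $\flat_j=(\iota,y_j)(\kappa,d)(\alpha_1,z_1)\cdots(\alpha_n,z_n)$, consider
\[
\varphi=\exists y_1\cdots\exists y_g\,\forall d\ Q_1z_1\cdots Q_nz_n\ f(\flat_1\s G\neg p_1,\dots,\flat_g\s G\neg p_g).
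\]

Suppose that $d(s_0)=q\ge1$. Each goal $j\ne q$ then has value $u^q_j$, and goal $q$ holds iff $y_q(s_0)=q$. So the matrix holds iff $y_q(s_0)=q$. Hence the witnesses must satisfy $y_j(s_0)=j$ for all $j$, and once they do, only the case $d(s_0)=0$ matters.

In that case, the strategy of a selector matters only through its action at $s_0$. The strategy of a stream matters only through its actions on the tracks $s_0s_1^{p+1}$, which give the letters $w_p$. These choices are unconstrained. (If such a sequence is not a track, the corresponding letter is never used.) Goal $j$ has value $t_j[w]$ if $r(c)_j=*$, and value $r(c)_j$ otherwise. The matrix therefore equals $M(c;t_1[w],\dots,t_g[w])$, and $\varphi$ holds iff $\Phi$ is true.

There are linearly many agents and exponentially many actions, so the reduction takes exponential time.
\end{proof}

\subsection{Lower bound for bounded alternation}\label{sub:alt}

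We go through games whose winning conditions are formulas about $\omega$-words labeled by unary predicates. The formulas of \emph{level $1$} are:
\begin{itemize}
\item the atoms $x<y$ and $P(x)$;
\item \LTL\ formulas, evaluated at the beginning of the word;
\item the formulas $\forall z\in(x,x']\ \forall z'\in(y,y']\ \chi$, where $\chi$ is a Boolean combination of atoms $P(z)$ and $P(z')$. A single bounded quantifier is a special case.
\end{itemize}
A formula of \emph{level $j+1$} is $\forall\bar x\,\theta$, where $\theta$ is built with $\neg,\wedge,\vee$ from formulas of level at most $j$. In round $p$ of the \emph{game of a sentence $\theta$}, Adam sets a distinguished predicate $\s{dir}$ at position $p$, and then Eve sets all other predicates there. Eve wins if the resulting word satisfies $\theta$.

\begin{lemma}[Counter Games]\label{lem:count}
For each $k\ge2$, deciding whether Eve wins the game of a sentence of level $k$ is $(k+1)$-\Exp-hard.
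\end{lemma}

\begin{proof}
Put $e_0=n$ and $e_{i+1}=2^{e_i}$. A language in $(k+1)$-\Exp\ is accepted by an alternating machine in space $e_k$, with $n$ polynomial in the input length~\cite{CKS81}. We make the usual normalizations. A configuration has $e_k$ cells, and its first and last cells hold a border symbol that the head never visits. It has two successors, numbered $0$ and $1$. Every computation reaches an accepting or a rejecting configuration, which then repeats.

\emph{Intended layout.} Position $0$ is a dummy, and each later position is a $0$-block. For $1\le i\le k$, the $(i-1)$-blocks are grouped from left to right into $i$-blocks, $e_i$ at a time. For $i<k$, the successive $i$-blocks carry the numbers $0,1,2,\dots$ modulo $e_{i+1}$.

The number of a $0$-block is written in predicates $\s{adr}_1,\dots,\s{adr}_n$. For $1\le i<k$, the number of an $i$-block is written in $\s{bit}_i$ at the last positions of its $(i-1)$-blocks, least significant bit first. The predicate $\s{end}_i$ marks position $0$ and the last position of each $i$-block. The predicate $\s{col}_i$ changes value exactly after the positions marked $\s{end}_i$.

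\emph{Auxiliary formulas.} An interval $I=(x,x']$ stands for a pair of variables, and $P(I)$ means $P(x')$. Inclusion of non-empty intervals is a Boolean combination of order atoms. We express that $I$ is an $i$-block by
\[
x<x'\wedge\s{end}_i(x)\wedge\s{end}_i(x')\wedge\forall z,z'\in I\,\bigl(\s{col}_i(z)\leftrightarrow\s{col}_i(z')\bigr).
\]
This is a conjunction of formulas of level $1$. Let $\s{max}_0(I)=\bigwedge_j\s{adr}_j(I)$, and for $i\ge1$ let $\s{max}_i(I)=\forall z\in I\,(\s{end}_{i-1}(z)\to\s{bit}_i(z))$. Let $\s{eq}_0$ say that two positions, or two $0$-blocks, agree on all $\s{adr}_j$. Define
\begin{align*}
\s{eq}_1(I,J)&=\forall z\in I\ \forall z'\in J\ \bigl(\s{eq}_0(z,z')\to(\s{bit}_1(z)\leftrightarrow\s{bit}_1(z'))\bigr),\\
\s{eq}_i(I,J)&=\forall I'\subseteq I\ \forall J'\subseteq J\ \bigl(\s{eq}_{i-1}(I',J')\to(\s{bit}_i(I')\leftrightarrow\s{bit}_i(J'))\bigr)\qquad(i\ge2),
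\end{align*}
where $I'$ and $J'$ range over $(i-1)$-blocks. For $i\ge1$, the formula $\s{eq}_i$ has level $i$.

\emph{Enforcing the layout.} We impose the following conditions.
\begin{enumerate}
\item The predicate $\s{end}_0$ holds everywhere. Each $\s{end}_i$ holds at position $0$ and, for $i\ge1$, implies $\s{end}_{i-1}$. Each $\s{col}_i$ changes as described above. The addresses count modulo $2^n$, starting with $0$ at position $1$. Each $\s{bit}_i$ is false throughout the first $i$-block.
\item For $1\le i\le k$, every $(i-1)$-block $I$ satisfies $\s{end}_i(I)\leftrightarrow\s{max}_{i-1}(I)$.
\item For $1\le i<k$, let $I=(x,x']$ and $J=(x',x'']$ be $i$-blocks. Let $I'=(y,y']\subseteq I$ and $J'\subseteq J$ be $(i-1)$-blocks with $\s{eq}_{i-1}(I',J')$. Then $\s{bit}_i(I')$ and $\s{bit}_i(J')$ differ iff $\s{max}_i((x,y])$.
\end{enumerate}
These conditions force the layout, by induction on $i$. If the $(i-1)$-blocks are correctly placed and numbered, then $\s{eq}_{i-1}$ compares their numbers and Condition~2 places the $i$-blocks. Conditions~1 and~3 then number the $i$-blocks, since Condition~3 is the rule for binary increment.

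\emph{Encoding the computation.} The $k$-blocks are configurations and the $(k-1)$-blocks are cells. The symbol of a cell is written at its last position. A predicate $\s{ch}$ at the last position of a configuration selects its successor.
\begin{enumerate}
\setcounter{enumi}{3}
\item The first configuration is the initial one, all borders are in place, and no cell holds a rejecting state. At the end of each universal configuration, $\s{ch}$ agrees with $\s{dir}$.
\item Let $K,K'$ be consecutive configurations, let $I^-,I,I^+$ be consecutive cells of $K$, and let $J$ be a cell of $K'$ with $\s{eq}_{k-1}(I,J)$. Then $J$ holds the symbol that transition number $\s{ch}(K)$ produces from those of $I^-,I,I^+$.
\end{enumerate}
Conditions~1 and~4 are \LTL\ formulas of polynomial size. For Condition~4, note that $\s X(\neg\s{end}_{k-1}\,\s U\,(\s{end}_{k-1}\wedge\psi))$ evaluates $\psi$ at the next cell. The other conditions are universal closures of Boolean combinations of formulas of level at most $k-1$. So the five conditions together form a sentence $\theta$ of level $k$ and of polynomial size.

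If the machine accepts, Eve writes the layout and a computation. She copies $\s{dir}$ into $\s{ch}$ at universal configurations, and at existential ones she selects a successor from which the machine accepts. This satisfies $\theta$.

If the machine rejects, Adam uses $\s{dir}$ at the end of each universal configuration to select a successor from which the machine rejects. He knows the configuration by then, because only its border is missing. A resulting word that satisfied $\theta$ would encode a computation reaching a rejecting state, contrary to Condition~4.
\end{proof}

\begin{lemma}[Two-Agent Reduction]\label{lem:chp}
There is a two-agent turn-based CGS $\G_W$ with the following property. For fixed $k\ge2$, a sentence $\theta$ of level $k$ can be translated in polynomial time into a principal \CHP\ sentence, with $k$ alternations and \LTL\ goals, that holds in $\G_W$ iff Eve wins the game of $\theta$.
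\end{lemma}

\begin{proof}
In $\G_W$, agent $\beta$ repeatedly either writes a letter of $\{0,1,\#\}$ or ends the play in a sink. After each letter, agent $\alpha$ either lets the play continue or sends it to another sink, labeled $\s{hit}$. The other states record the last letter, the parity of the number of letters, and whose turn it is. These data are visible in the labeling.

A strategy for $\beta$ amounts to a finite or infinite word $u$. A strategy for $\alpha$ amounts to the set $Z$ of finite non-empty words after which it stops the play. Every word and every such set arises. The goal $(\alpha,Z)(\beta,u)\s F\,\s{hit}$, written $Z\hits u$, says that a prefix of $u$ is in $Z$. If it holds, the play displays the shortest such prefix. Otherwise it displays all of $u$.

Call a formula $\Pi_j$ if it consists of $j$ possibly empty alternating blocks of quantifiers, the first universal, followed by a Boolean combination of goals. By the prenex rules, $\Pi_j$ is closed under $\wedge$ and $\vee$, and universally quantifying a Boolean combination of $\Pi_j$ formulas gives a $\Pi_{j+1}$ formula. The following properties are $\Pi_1$.
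\begin{enumerate}
\item[(a)] Any \LTL\ property of a word $u$, including finiteness and the parity of its length. Use $\forall Z\,(Z\hits u\vee(\alpha,Z)(\beta,u)\psi)$, where $\psi$ reads the property on the play.
\item[(b)] A finite word $x$ is a prefix of $y$. Use $\forall Z\,(Z\hits x\to Z\hits y)$.
\item[(c)] For finite words $x,y$ and a letter $c$, the equality $y=xc$. Say that $x$ is a prefix of $y$, that $y$ ends with $c$, and that the following holds for one of the two parities. The length of $y$ has that parity, the length of $x$ does not, and every $Z$ with $Z\hits y$ and not $Z\hits x$ stops $y$ at a length of that parity.
\end{enumerate}

Write the labeling of position $p$ as a bit string $a_p$, with $\s{dir}$ first. The \emph{code} of the labeled word is $u=\#a_0\#a_1\#\cdots$. Being a code is $\Pi_1$ by~(a). Position $p$ is represented by the prefix $\#a_0\cdots\#a_p\#$. By~(a) and~(b), being a position of $u$ is $\Pi_1$.

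Formulas of level $1$ translate into Boolean combinations of $\Pi_1$ formulas. Order atoms use~(b). Unary atoms and \LTL\ formulas use~(a). A quantifier $\forall z\in(x,x']$ becomes a quantifier over the sets $Z$ such that $Z\hits x'$, not $Z\hits x$, and $Z$ stops $x'$ right after a bit followed by $\#$. The stopping points of these sets are exactly the positions in $(x,x']$. An atom $P(z)$ becomes a goal that reads the appropriate bit before $\s{hit}$ on the play of $Z$ and $x'$.

We relativize all other quantifiers to the positions of $u$. By induction on the level, $\theta$ becomes a $\Pi_k$ formula $\theta'(u)$ that is correct on codes.

For a variable $X$ of agent $\alpha$, let $T$ be the set of words $u$ for which $X\hits u$ fails. The required sentence says that there is an $X$ such that:
\begin{itemize}
\item for all finite $x,y_0,y_1,y_\#$ with $x\in T$ and $y_c=xc$ for each letter $c$, some $y_c$ is in $T$, and both $y_0$ and $y_1$ are in $T$ if $x$ ends with $\#$;
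\item every infinite $u\in T$ is a code and satisfies $\theta'(u)$.
\end{itemize}
The first condition is $\Pi_2$ and the second is $\Pi_k$. So the prenex form has $k$ alternations.

If Eve has a winning strategy, let $X$ consist of the finite words that are not prefixes of codes of its plays. Both conditions then hold. Conversely, suppose that they hold. Every finite word in $T$, starting with the empty word, extends to a code in $T$, and both choices of Adam remain in $T$ after each $\#$. Eve wins by keeping the code of the play in $T$.
\end{proof}

The next step is Tseitin's encoding~\cite{Tse68}, arranged so that the auxiliary bits do not appear in the history of the original game.

\begin{lemma}[Conjunctive Reduction]\label{lem:cg}
For each CGS $\G$ with at least two actions, there is a CGS $\G'$ with the following property. Given a principal sentence $\wp\xi$ with \LTL\ goals, one can build in polynomial time a conjunction of goals $\xi'$ such that $\G\models\wp\xi$ iff $\G'\models\wp\,\exists\bar t\,\xi'$.
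\end{lemma}

\begin{proof}
Add a new initial state and three agents, each of which chooses a bit there and has no effect elsewhere. The triple $111$ leads to the old initial state. Any other triple leads to a new sink, labeled by that triple and by a fresh proposition $\s{out}$.

Push the negations of $\xi$ into its goals. Introduce a variable $t_\eta$ for each subformula $\eta$ of $\xi$, down to the goals. The conjuncts of $\xi'$ are as follows.
\begin{itemize}
\item Bind all new agents to $t_\xi$ and require $\s X\neg\s{out}$.
\item For $\eta=\eta_1\circ\eta_2$ with $\circ\in\{\wedge,\vee\}$, bind them to $t_\eta,t_{\eta_1},t_{\eta_2}$. Require that the next state is not a sink whose triple violates $t_\eta\to(t_{\eta_1}\circ t_{\eta_2})$. The triple $111$ never violates it.
\item For $\eta=\flat\psi$, bind them all to $t_\eta$, bind the old agents by $\flat$, and require $\s X(\s{out}\vee\psi)$.
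\end{itemize}
In the first two cases, bind the old agents as in some fixed goal of $\xi$.

All plays that enter $\G$ do so along the same track, so the variables of $\wp$ act as strategies of $\G$. Once they are fixed, the conjuncts say that the first actions of the variables $t_\eta$ mark $\xi$, both arguments of each marked conjunction, some argument of each marked disjunction, and no false goal. Such a marking exists iff $\xi$ is true.
\end{proof}

\begin{theorem}[Alternation Hardness]\label{thm:alt}
For each $k\ge1$, model checking sentences with $k$ alternations is $(k+1)$-\Exp-hard for \CHP, \SLf{CG}, and \SLf{DG}. For $k\ge2$, this holds on a fixed CGS.
\end{theorem}

\begin{proof}
The case $k=1$ is Theorem~\ref{thm:known}(1). For $k\ge2$, Lemmas~\ref{lem:count} and~\ref{lem:chp} give the result for \CHP. Either the sentence obtained or its negation has a prefix that ends with $\exists$. Apply Lemma~\ref{lem:cg} to that one, which adds no alternation, and negate the result if necessary. This gives the bound for \SLf{CG}. The bound for \SLf{DG} follows by duality.
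\end{proof}

\section{Strategy Quantifications}\label{sec:qnt}

We now turn to two goals. Subsection~\ref{sub:forms} classifies all quantifier games whose outcome is a pair of truth values. Subsection~\ref{sub:trees} shows how to cut such a game along a tree of tracks. Subsection~\ref{sub:step} computes the class of each state, one quantifier at a time.

Fix quantifiers $Q_1,\dots,Q_n$. We order pairs in $\{0,1\}^2$ coordinatewise.

\subsection{Two-goal forms}\label{sub:forms}

\begin{definition}[Forms]
For $0\le\ell\le n$, an \emph{$\ell$-form} is a map $H:X_1\times\dots\times X_\ell\to\{0,1\}^2$, where the $X_i$ are non-empty sets. We view it as a game in which player $Q_i$ chooses $x_i\in X_i$ in round $i$. Player $\exists$ \emph{forces} $F\subseteq\{0,1\}^2$ if $Q_1x_1\cdots Q_\ell x_\ell\ H(\bar x)\in F$.

For two $\ell$-forms, we write $H\preceq H'$ if
\[
R_1\cdots R_\ell\ \ H(\bar x)\le H'(\bar x'),
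\]
where $R_i$ is $\forall x_i\exists x_i'$ if $Q_i=\exists$, and $\forall x_i'\exists x_i$ if $Q_i=\forall$. We call the existential choices in this condition \emph{responses}.
\end{definition}

Responses can be composed, so $\preceq$ is a preorder. Two forms are \emph{equivalent} if each is below the other. We need two operations on forms.

For $\ell\ge1$, the \emph{reduct} $H^-$ is the $(\ell-1)$-form whose $j$-th coordinate is $Q_\ell x_\ell\,H(\bar x)_j$. Thus the last quantifier is applied to each coordinate separately.

Let $(H_h)_h$ be a possibly infinite family of $\ell$-forms. Let $\Phi(y_1,\dots,y_\ell,(o_h)_h)\in\{0,1\}^2$ be monotone in the pairs $o_h$. In the \emph{composition} $\Phi[H_h]_h$, a move in round $i$ consists of $y_i$ and of a move of round $i$ in every $H_h$. The outcome is $\Phi$ applied to $\bar y$ and to the outcomes of the $H_h$.

\begin{lemma}[Form Replacement]\label{lem:repl}
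\leavevmode
\begin{enumerate}
\item If $H\preceq H'$ and $\exists$ forces an upward-closed set in $H$, then $\exists$ forces it in $H'$.
\item If $H\preceq H'$, then $H^-\preceq (H')^-$.
\item If $H_h\preceq H_h'$ for all $h$, then $\Phi[H_h]_h\preceq\Phi[H_h']_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), player $\exists$ maintains a play of $H$ that follows her forcing strategy. The responses carry her moves from $H$ to $H'$ and her opponent's moves from $H'$ to $H$. For (2), use the same responses in the first $\ell-1$ rounds. The remaining condition $R_\ell\ H(\bar x)\le H'(\bar x')$ gives the required inequality in each coordinate. For (3), copy $y_i$, respond separately in every component, and use the monotonicity of $\Phi$.
\end{proof}

\begin{definition}[Canonical Forms]
The \emph{canonical} $\ell$-forms are the constants $00,01,10,11$ and the forms $C_1,\dots,C_\ell$. In $C_i$, the player of round $i$ chooses between the outcomes $10$ and $01$. Every other round of a canonical form has a single move. We keep the same name when trivial rounds are added or removed.
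\end{definition}

\begin{lemma}[Normal Form]\label{lem:nf}
Every $\ell$-form is equivalent to exactly one canonical $\ell$-form.
\end{lemma}

\begin{proof}
We first compare the canonical forms. The least is $00$ and the greatest is $11$. If $Q_i=\exists$, then $C_i$ is above both $10$ and $01$. If $Q_i=\forall$, it is below both. For $i<i'$, copying the earlier choice shows that $C_i\preceq C_{i'}$ when both rounds are existential, and that $C_{i'}\preceq C_i$ when both are universal. So $10$ and $01$ are the only incomparable pair.

We prove existence by induction on $\ell$, for all sequences of quantifiers. The case $\ell=0$ is trivial. Fixing the first move of $H$ leaves a \emph{residual} form on rounds $2,\dots,\ell$. Let $\mathcal K$ be the set of canonical forms equivalent to residuals of $H$.

Suppose that $Q_1=\exists$. By definition, one form is below another iff each residual of the first is below some residual of the second. If $\mathcal K$ has a greatest element, then $H$ is equivalent to it. Otherwise the maximal elements of $\mathcal K$ are exactly $10$ and $01$, and $H$ is equivalent to $C_1$. For $Q_1=\forall$, use minimal elements instead.

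Uniqueness is also by induction on $\ell$, and is trivial for $\ell=0$. The reduct of $C_\ell$ is $11$ if $Q_\ell=\exists$, and $00$ otherwise. Every other canonical form is its own reduct. By Lemma~\ref{lem:repl}(2), two distinct equivalent canonical forms could only be $C_\ell$ and that constant. These two are not equivalent, because $C_\ell$ has neither $11$ nor $00$ as an outcome.
\end{proof}

\subsection{Trees of tracks}\label{sub:trees}

Fix a finite graph with vertex set $V$ and successor sets $\Suc(v)$. For $j=1,2$, fix a map $\delta_j:V\times\Ac^n\to V$ with $\delta_j(v,\bar a)\in\Suc(v)$, and a parity condition $W_j\subseteq V^\omega$. Tracks and strategies are defined as before. When a notation expects a vertex, a track stands for its last vertex.

Strategies $\sigma_1,\dots,\sigma_n$ from $v$ determine two plays. Play $j$ moves from a track $h$ to $\delta_j(h,\sigma_1(h),\dots,\sigma_n(h))$. Let $\s{win}_j(v,\bar\sigma)$ say that this play is in $W_j$.

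\begin{definition}[Forms of a Vertex]
The moves of the $\ell$-form $H_\ell(v)$ are the strategies from $v$. The $j$-th coordinate of its outcome on $\sigma_1,\dots,\sigma_\ell$ is
\[
Q_{\ell+1}\sigma_{\ell+1}\cdots Q_n\sigma_n\ \s{win}_j(v,\bar\sigma).
\]
We write $K_\ell(v)$ for its canonical form.
\end{definition}

Thus $H_0(v)$ evaluates the two goals separately, $H_n(v)$ evaluates them jointly, and $H_\ell(v)^-=H_{\ell-1}(v)$.

A \emph{tree from $v$} is a set $T$ of tracks from $v$ that contains $v$ and is closed under non-empty prefixes. Its \emph{branches} are the infinite paths whose non-empty prefixes all lie in $T$. Its \emph{frontier} $\partial T$ consists of the tracks $hw\notin T$ with $h\in T$. For any set $B$ of tracks, put $B(h)=\{w:hw\in B\}$.

\begin{definition}[Set Games]
A \emph{set game} from $v$ is given by a Borel set $W$ of paths and, for each track $h$, a set $A_h\subseteq\Suc(h)$ and a family of subsets of $A_h$, called \emph{good} at $h$. At $h$, player Even picks a good set, player Odd picks an element $w$ of it, and the game continues at $hw$. A player who cannot move loses. Even wins an infinite play iff the path built is in $W$.
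\end{definition}

\begin{lemma}[Set-Game Trees]\label{lem:set}
\leavevmode
\begin{enumerate}
\item Even wins iff there is a tree $T$ whose branches are all in $W$ and in which $T(h)$ is good at every $h\in T$.
\item If Even does not win, there is a tree $T$ with no branch in $W$ such that, at every $h\in T$, we have $T(h)\subseteq A_h$ and $A_h\setminus T(h)$ is not good.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a tree as in (1), Even wins by picking $T(h)$ at $h$. For the other claims, one player has a winning strategy, by Borel determinacy~\cite{Mar75}. Build $T$ from the root, attaching to each node one partial play that reaches it and follows this strategy. Each branch then comes from a play that follows the strategy.

If the winner is Even, let $T(h)$ be the set she picks. If it is Odd, let $T(h)$ be the set of his answers to all good sets. In the latter case every good set meets $T(h)$, so $A_h\setminus T(h)$ is not good.
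\end{proof}

Fix $\ell$. For actions $a_1,\dots,a_\ell$ and $S\subseteq\Suc(v)$, define
\[
\s{step}_j(v;a_1,\dots,a_\ell;S)\iff Q_{\ell+1}a_{\ell+1}\cdots Q_na_n\ \ \delta_j(v,\bar a)\in S.
\]
This is monotone in $S$.

Given a tree $T$, labelings $\mu_1,\dots,\mu_n:T\to\Ac$ determine play $j$ for as long as it stays in $T$. For $B\subseteq\partial T$, call the play \emph{$B$-winning} if it reaches $B$ or is a branch of $T$ in $W_j$. Define
\[
\s{val}_j(\mu_1,\dots,\mu_\ell;B)\iff Q_{\ell+1}\mu_{\ell+1}\cdots Q_n\mu_n\ \ \text{play $j$ is $B$-winning}.
\]
Finally, for pairs $(o_h)_{h\in\partial T}$, let $B_j$ be the set of those $h$ for which $o_h$ has $j$-th coordinate $1$, and put
\[
\Phi_T(\bar\mu,(o_h)_h)=\bigl(\s{val}_1(\bar\mu;B_1),\ \s{val}_2(\bar\mu;B_2)\bigr).
\]
This is monotone in the pairs $o_h$.

\begin{lemma}[Tree Cutting]\label{lem:cut}
Let $T$ be a tree from $v$.
\begin{enumerate}
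\item Up to a renaming of moves, $H_\ell(v)=\Phi_T[H_\ell(h)]_{h\in\partial T}$.
\item $\s{val}_j(\bar\mu;B)$ holds iff there is a tree $T'\subseteq T$ from $v$ whose branches are all in $W_j$ and such that $\s{step}_j(h;\bar\mu(h);T'(h)\cup B(h))$ holds for all $h\in T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{[Item 1].} A strategy from $v$ consists of a labeling of $T$ and, independently, one strategy from each frontier node. Parity conditions ignore finite prefixes. So $\s{win}_j(v,\bar\sigma)$ says that play $j$ is $B$-winning, where $B$ is the set of frontier nodes whose own strategies satisfy $\s{win}_j$.

For a monotone Boolean function $\Psi$ of any family of arguments, and for $Q\in\{\exists,\forall\}$,
\[
Q(x_h)_h\ \Psi\bigl((\theta_h(x_h))_h\bigr)\iff\Psi\bigl((Qx\,\theta_h(x))_h\bigr).
\]
To see this, choose a witness, or a counterexample if $Q=\forall$, in every component that has one. Apply this equivalence to $Q_n,\dots,Q_{\ell+1}$ in turn. Each step moves the quantifier over the frontier strategies into the components and leaves a quantifier over the labeling, which preserves monotonicity. The result is the stated identity.

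\emph{[Item 2, if].} At each $h\in T'$, player $\exists$ wins the finite game that defines $\s{step}_j$. A labeling is a family of actions, so she can play all these games in parallel. Play $j$ then moves from every node of $T'$ into $T'$ or $B$, and is therefore $B$-winning.

\emph{[Item 2, only if].} Consider the set game with $W=W_j$ and $A_h=T(h)$, where $S$ is good iff $\s{step}_j(h;\bar\mu(h);S\cup B(h))$. If Even wins, Lemma~\ref{lem:set}(1) gives $T'$. Otherwise, Lemma~\ref{lem:set}(2) gives a tree $T''\subseteq T$ with no branch in $W_j$. At each of its nodes, player $\forall$ can force the next step into $T''$ or $\partial T\setminus B$. Doing so at all nodes in parallel, he falsifies $\s{val}_j(\bar\mu;B)$.
\end{proof}

Taking $\ell=0$ and the tree of all tracks, we recover the solution for one goal. The $j$-th coordinate of $K_0(v)$ is $1$ iff Even wins the set game with $W=W_j$ and $A_h=\Suc(h)$, whose good sets are those that satisfy $\s{step}_j$.

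\subsection{Adding one quantifier}\label{sub:step}

Let $1\le\ell\le n$, and suppose that $K_{\ell-1}$ is known. We may assume that $Q_\ell=\exists$. Indeed, dualizing all quantifiers and complementing $W_1$ and $W_2$ complements all outcomes and reverses $\preceq$. It complements the constant forms and fixes each $C_i$.

Let $U=\{v:K_{\ell-1}(v)=11\}$. By Lemmas~\ref{lem:repl}(2) and~\ref{lem:nf}, the reduct of $K_\ell(v)$ is $K_{\ell-1}(v)$. Therefore
\begin{equation}\label{eq:two}
K_\ell(v)=K_{\ell-1}(v)\ \text{ for }v\notin U,\qquad K_\ell(v)\in\{C_\ell,11\}\ \text{ for }v\in U.
\end{equation}
Only one bit per vertex of $U$ remains to be found.

For $v\in U$, $S\subseteq\Suc(v)\cap U$, and $w\in\Suc(v)$, let
\[
K^S(w)=\begin{cases}11&\text{if }w\in S,\\ C_\ell&\text{if }w\in U\setminus S,\\ K_{\ell-1}(w)&\text{if }w\notin U.\end{cases}
\]
The \emph{local form} $L(v,S)$ is a finite $\ell$-form. A move in round $i$ consists of an action $a_i$ and a move in each $K^S(w)$. The $j$-th coordinate of the outcome is $\s{step}_j(v;a_1,\dots,a_\ell;S_j)$, where $S_j$ is the set of successors whose own outcome has $j$-th coordinate $1$. Call $S$ \emph{good} at $v$ if $\exists$ forces $11$ in $L(v,S)$.

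\begin{theorem}[Quantifier Step]\label{thm:step}
For $v\in U$, we have $K_\ell(v)=11$ iff Even wins the set game from $v$ with these good sets, with $A_h=\Suc(h)\cap U$, and with $W=W_1\cap W_2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:repl}(1), $K_\ell(v)=11$ iff $\exists$ forces $11$ in $H_\ell(v)$.

\emph{[If].} Let $T$ be given by Lemma~\ref{lem:set}(1). For $hw\in\partial T$, we have $w\notin T(h)$, so $K^{T(h)}(w)\preceq H_\ell(w)$ by~\eqref{eq:two}. Lemmas~\ref{lem:repl}(3) and~\ref{lem:cut}(1) give
\[
H':=\Phi_T\bigl[K^{T(h)}(w)\bigr]_{hw\in\partial T}\ \preceq\ H_\ell(v).
\]
In $L(h,T(h))$, the successors in $T(h)$ carry the constant form $11$, which offers no choice. So a move of $H'$ is exactly a family of moves of the forms $L(h,T(h))$, for $h\in T$.

Let $\exists$ force $11$ in all these forms in parallel. The resulting labelings $\bar\mu$ and frontier sets $B_1,B_2$ satisfy $\s{step}_j(h;\bar\mu(h);T(h)\cup B_j(h))$ for all $h\in T$ and both $j$. All branches of $T$ are in $W_1\cap W_2$. By Lemma~\ref{lem:cut}(2) with $T'=T$, the outcome of $H'$ is $11$. Hence $\exists$ forces $11$ in $H_\ell(v)$.

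\emph{[Only if].} Suppose that Even does not win, and let $T$ be given by Lemma~\ref{lem:set}(2). For $h\in T$, the set $S_h=A_h\setminus T(h)$ is not good. If $hw\in\partial T$, then $w\in S_h$ or $w\notin U$, so $H_\ell(w)\preceq K^{S_h}(w)$. As before,
\[
H_\ell(v)\ \preceq\ H'':=\Phi_T\bigl[K^{S_h}(w)\bigr]_{hw\in\partial T}.
\]
It suffices to show that $\forall$ can avoid $11$ in $H''$.

Player $\forall$ has a strategy that avoids $11$ in each $L(h,S_h)$. In that form, the successors in $T(h)$ carry $C_\ell$, which offers no choice before round $\ell$. So in the rounds before $\ell$, a move of $H''$ is exactly a family of moves of the forms $L(h,S_h)$. Let $\forall$ play his strategies in parallel. Let $\exists$ play arbitrarily, including in the last round, and let $\bar\mu,B_1,B_2$ be the result.

In $L(h,S_h)$, her last move can be completed by any choice of $10$ or $01$ for each $w\in T(h)$, and no completion yields $11$. By the monotonicity of $\s{step}_j$, we obtain:
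\begin{quote}
$(*)$ If $h\in T$ and $P_1,P_2\subseteq T(h)$ satisfy $\s{step}_j(h;\bar\mu(h);P_j\cup B_j(h))$ for both $j$, then $P_1\cap P_2\ne\emptyset$.
\end{quote}

Assume that the outcome of $H''$ is $11$. Lemma~\ref{lem:cut}(2) gives trees $T_1,T_2\subseteq T$ for the two goals. Both contain the root. By $(*)$, applied to $P_j=T_j(h)$, every node of $T_1\cap T_2$ has a child in $T_1\cap T_2$. So the two trees have a common branch, which lies in $W_1\cap W_2$. This contradicts the choice of $T$.
\end{proof}

\section{Model-Checking Procedures}\label{sec:mc}

We first turn Section~\ref{sec:qnt} into an algorithm, and then combine it with the lower bounds.

\subsection{Two-goal model checking}

\begin{theorem}[Two-Goal Model Checking]\label{thm:2g}
An \SLf{2G} sentence $\varphi$ can be checked on a CGS $\G$ of degree $\Delta$ in time $(|\G|\cdot2^\Delta)^{2^{O(|\varphi|)}}$. The problem is 2\Exp-complete. For a fixed sentence, it is polynomial on structures of bounded degree, and in particular on those with a bounded number of actions.
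\end{theorem}

\begin{proof}
We label the states by principal subsentences, from the innermost outwards. So it suffices to treat $Q_1x_1\cdots Q_nx_n\,(\flat_1\psi_1\circ\flat_2\psi_2)$, where $\circ\in\{\wedge,\vee\}$ and both $\psi_j$ are in \LTL.

Take deterministic parity automata for $\psi_1$ and $\psi_2$, with $2^{2^{O(|\varphi|)}}$ states and $2^{O(|\varphi|)}$ priorities~\cite{VW94,Pit07}. Let $V$ be their product with $\G$. The successors of $(s,q_1,q_2)$ are the triples $(s',q_1',q_2')$, where $s'$ is a successor of $s$ and $q_j'$ is reached from $q_j$ on $\lambda(s)$. The map $\delta_j$ selects $s'$ by giving each agent the action of its variable in $\flat_j$. The condition $W_j$ is that of the $j$-th automaton.

Let $v_s$ consist of $s$ and the two initial automaton states. The tracks from $v_s$ correspond bijectively to those from $s$, and hence so do the strategies. By Lemma~\ref{lem:repl}(1), the conjunction holds at $s$ iff $K_n(v_s)=11$, and the disjunction holds iff $K_n(v_s)\ne00$.

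We compute $K_0$ by solving two set games. We then compute $K_1,\dots,K_n$ by~\eqref{eq:two} and Theorem~\ref{thm:step}, dualizing at universal quantifiers. A vertex has at most $2^\Delta$ sets of successors. Each is tested for goodness by exhaustive evaluation, in time polynomial in $n$, $|\Ac|^n$, and $2^\Delta$.

Goodness depends only on the last vertex of a track. So each set game is played on a graph with $N=O(|V|\,2^\Delta)$ positions. Its winning condition is a conjunction of at most two parity conditions, hence a Streett condition with $d=2^{O(|\varphi|)}$ pairs. Such a game is solvable in time $N^{O(d)}\,d!$~\cite{PP06}.

This gives the stated bound, which is doubly exponential because $\Delta\le|\St|$. Hardness follows from Theorem~\ref{thm:known}(1). The last claim uses $\Delta\le|\Ac|^{|\Ag|}$.
\end{proof}

\begin{remark}[Dependence on the Degree]
Without a bound on the degree, a fixed \SLf{2G} sentence can be NP-hard to check. Take the structure in the proof of Theorem~\ref{thm:tower}, with $f$ the binary conjunction. Replace $s_1$ by one state for each variable of a 3-CNF formula. From that state, an agent bound to $x$ moves to the sink $10$ (true) or $01$ (false).

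At $s_0$, when $q=0$, agents bound to $c$ and $l$ choose a clause and one of its literals. For a positive literal, $i=1$ leads to the state of its variable and $i=2$ leads to the sink $11$. For a negative literal, the roles are exchanged. Then
\[
\exists y_1\exists y_2\forall d\,\exists x\forall c\,\exists l\ (\flat_1\s G\neg p_1\wedge\flat_2\s G\neg p_2)
\]
holds iff the formula is satisfiable. So, unless $\mathrm P=\mathrm{NP}$, the polynomial dependence on the model stated in~\cite{MMPV14} for all of \SL\ needs a restriction such as bounded degree. On the data complexity of \SL, see also~\cite{Gar17}.
\end{remark}

\subsection{Classification of the fragments}

\begin{theorem}[Goal Dichotomy]\label{thm:dich}
Let $\Gamma$ be a set of Boolean functions that contains a non-constant one. Model checking \SLf{$\Gamma$} is 2\Exp-complete if every function in $\Gamma$ is tame, and \Tower-complete otherwise.
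\end{theorem}

\begin{proof}
Suppose that all functions are tame. After moving negations into goals, each matrix is a constant or a matrix of \SLf{2G}, so Theorem~\ref{thm:2g} gives the upper bound. A non-constant function becomes a literal when all but one of its arguments are suitably fixed by trivially true or false goals. So Theorem~\ref{thm:known}(1) gives the lower bound.

If some function is not tame, apply Theorems~\ref{thm:tower} and~\ref{thm:known}(2).
\end{proof}

\begin{theorem}[Exact Cost of Alternation]\label{thm:exact}
For every $k\ge1$, model checking sentences with $k$ alternations is $(k+1)$-\Exp-complete for each of \CHP, \SLf{CG}, \SLf{DG}, \SLf{BG}, and \SLf{NG}.
\end{theorem}

\begin{proof}
The first three logics are contained in \SLf{BG}, which is contained in \SLf{NG}. Apply Theorems~\ref{thm:alt} and~\ref{thm:known}(2).
\end{proof}

\section{Conclusion}

The doubly exponential bound for one goal extends to the conjunction or disjunction of two goals, and to no other connective. For the fragments defined by connectives, there is nothing between 2\Exp\ and \Tower. When the number of goals is unrestricted, each further alternation costs exactly one exponential.

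Two refinements are not settled here. If both a connective that is not tame and an alternation bound $k\ge2$ are fixed, we only know that the complexity lies between 2\Exp\ and $(k+1)$-\Exp. Also, Theorem~\ref{thm:tower} uses concurrent structures, and we do not know whether the same dichotomy holds on turn-based ones.

\end{document}
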